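\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}

\title{The curvature threshold for the Minkowski inequality near the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Minkowski inequality holds for all hypersurfaces with mean curvature $H\geq\lambda$ in some $C^1$-neighborhood of the unit sphere in $\R^{n+1}$ if and only if $\lambda>-n/2$. In $\R^3$, the threshold is $H=-1$. At the threshold, the inequality fails along a sequence of axially symmetric hypersurfaces that converges to the sphere in $W^{2,p}$ for every finite $p$. Above the threshold, it follows from an asymptotically sharp lower bound for the Minkowski deficit in terms of the isoperimetric deficit.
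\end{abstract}
\maketitle

\section{Introduction}
Let $n\geq2$ and let $S\subset\R^{n+1}$ be the unit sphere. To a smooth, closed, connected hypersurface $\Sigma\subset\R^{n+1}$ that bounds the compact region $\Omega$, we associate the Minkowski deficit and the isoperimetric deficit
\[
\cM(\Sigma)=\int_\Sigma H-n\,|S|^{\frac1n}\,|\Sigma|^{\frac{n-1}{n}},
\qquad
\cD(\Sigma)=|\Sigma|-|S|^{\frac1{n+1}}\,\big((n+1)\,|\Omega|\big)^{\frac n{n+1}}.
\]
Here, $H$ is the trace of the second fundamental form $h$ with respect to the outward normal $\nu$, so that $H=n$ on $S$. If $n=2$, then $\cM(\Sigma)=\int_\Sigma H-\sqrt{16\,\pi\,|\Sigma|}$. By the isoperimetric inequality, $\cD(\Sigma)\geq0$, and only round spheres have $\cD(\Sigma)=0$. For $u\in C^\infty(S)$ with $u>-1$, we write
\[
\Sigma(u)=\{(1+u(x))\,x:x\in S\}.
\]

The Minkowski inequality
\begin{equation}\label{minkowski}
\cM(\Sigma)\geq0
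\end{equation}
goes back to H.~Minkowski \cite{Minkowski} in the case of convex surfaces. It has been extended to star-shaped mean-convex hypersurfaces by P.~Guan and J.~Li \cite{GuanLi} and to outward-minimizing ones by G.~Huisken; see \cite[Theorem 6]{GuanLi} and also \cite{AFM,FreireSchwartz}. Very recently, M.~Fogagnolo and L.~Mazzieri \cite{FM}, J.~Li and X.~Li \cite{LiLi}, and T.~Luo and Y.~Wei \cite{LuoWei} have independently settled the mean-convex case in $\R^3$ by proving the following.

\begin{theorem}[\cite{FM,LiLi,LuoWei}]\label{absolute}
Every closed embedded surface $\Sigma\subset\R^3$ satisfies $\int_\Sigma|H|\geq\sqrt{16\,\pi\,|\Sigma|}$.
\end{theorem}

For $C^1$-small perturbations of $S$, F.~Glaudo \cite{Glaudo} has shown that \eqref{minkowski} holds with $H$ replaced by $H^+=\max\{H,0\}$ if one either accepts an arbitrarily small loss in the constant or assumes axial symmetry.

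Without a condition on the curvature, \eqref{minkowski} is false. Counterexamples have been given by J.~Dalphin, A.~Henrot, S.~Masnou, and T.~Takahashi \cite{DHMT} and, $C^1$-close to $S$, by F.~Glaudo \cite[Appendix A]{Glaudo}. Those closest to the sphere are due to O.~Chodosh, M.~Eichmair, and T.~Koerber.

\begin{theorem}[{\cite[Theorem 3]{CEK}}]\label{cek}
Let $n=2$. There are axially symmetric $u_\ell\in C^\infty(S)$ with $\cM(\Sigma(u_\ell))<0$ such that $u_\ell\to0$ in $W^{2,p}(S)$ for every $p\in[1,\infty)$.
\end{theorem}

The construction in \cite{CEK} superposes spherical harmonics of high degree and provides no lower bound for the mean curvature. Theorem \ref{absolute}, on the other hand, implies \eqref{minkowski} only if $H\geq0$. In this paper, we determine how negative the mean curvature has to be for \eqref{minkowski} to fail near the sphere. Our first result strengthens Theorem \ref{cek}.

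\begin{theorem}\label{examples}
For every $n\geq2$, there are axially symmetric $u_\ell\in C^\infty(S)$, $\ell\geq1$, such that
\begin{itemize}
\item[$\circ$] $\cM(\Sigma(u_\ell))<0$,
\item[$\circ$] $u_\ell\to0$ in $W^{2,p}(S)$ for every $p\in[1,\infty)$, and hence in $C^1(S)$,
\item[$\circ$] all principal curvatures of $\Sigma(u_\ell)$ are at least $-1/2$, and hence $H\geq-n/2$.
\end{itemize}
\end{theorem}

Our second result shows that $-n/2$ cannot be replaced by any larger number, even if we give up the symmetry and ask only for convergence in $C^1(S)$.

\begin{theorem}\label{threshold}
Let $n\geq2$ and $\lambda>-n/2$. There is $\eps>0$ such that, for all $u\in C^\infty(S)$ with $|u|_{C^1(S)}<\eps$,
\[
\int_{\Sigma(u)}\max\{H,\lambda\}\geq n\,|S|^{\frac1n}\,|\Sigma(u)|^{\frac{n-1}n},
\]
with equality only if $\Sigma(u)$ is a round sphere. In particular, $\cM(\Sigma(u))\geq0$ if $H\geq\lambda$.
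\end{theorem}

Thus, near the sphere, mean-convexity is not the borderline condition for \eqref{minkowski}. The case $\lambda=0$ of Theorem \ref{threshold} removes both the loss in the constant and the symmetry assumption from the results of \cite{Glaudo} on $\int H^+$. The case $\lambda\leq0$ improves Theorem \ref{absolute} near $S$, and it does so in all dimensions.

Theorem \ref{threshold} is a consequence of the following estimate.

\begin{theorem}\label{quantitative}
Let $n\geq2$ and $\lambda<n$. There are $\eps,\,c>0$ such that, for all $u\in C^\infty(S)$ with $|u|_{C^1(S)}<\eps$, the hypersurface $\Sigma=\Sigma(u)$ satisfies
\[
\cM(\Sigma)\geq\frac{(n-1)\,(n+2\,\lambda)}{3\,n}\,\cD(\Sigma)-c\,|u|_{C^1(S)}^{1/2}\,\Big(\cD(\Sigma)+\int_\Sigma(\lambda-H)^+\Big).
\]
\end{theorem}

The leading coefficient is optimal for every $\lambda$.

\begin{theorem}\label{optimal}
Let $n\geq 2$ and $\lambda<n$. There are axially symmetric $u_\ell\in C^\infty(S)$ with $u_\ell\to0$ in $W^{2,p}(S)$ for every $p\in[1,\infty)$ such that all principal curvatures of $\Sigma(u_\ell)$ are at least $\lambda/n$, $\cD(\Sigma(u_\ell))>0$, and
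\[
\lim_{\ell\to\infty}\frac{\cM(\Sigma(u_\ell))}{\cD(\Sigma(u_\ell))}=\frac{(n-1)\,(n+2\,\lambda)}{3\,n}.
\]
\end{theorem}

\begin{remark}\label{bounded}
If $-1/2$ in Theorem \ref{examples} is replaced by any $\kappa<-1/2$, then the functions $u_\ell$ can in addition be taken bounded in $C^2(S)$ and supported in caps that shrink to a point.
\end{remark}

\begin{remark}
Let $n=2$. Theorem \ref{quantitative} with $\lambda=0$ gives $\cM(\Sigma)\geq-c\,|u|^{1/2}_{C^1(S)}\int_\Sigma(-H)^+$ for small $u$. Writing $|\Sigma|=4\,\pi\,r^2$ and $\mathring h$ for the traceless part of $h$, we have, by the Gauss--Bonnet theorem,
\[
\frac8r\int_\Sigma(-H)^+\leq\int_\Sigma\Big(H-\frac2r\Big)^2=2\int_\Sigma|\mathring h|^2-\frac4r\,\cM(\Sigma).
\]
We thus recover, with a rate, the estimate $\cM(\Sigma)\geq-o(1)\int_\Sigma|\mathring h|^2$ of O.~Chodosh and M.~Eichmair recalled in \cite[Theorem 5]{CEK}.
\end{remark}

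\begin{remark}
Our results are local. We do not know whether some negative lower bound for $|\Sigma|^{1/n}\,H$ implies \eqref{minkowski} for all closed hypersurfaces. Also, the proof of Theorem \ref{examples} ends with a small dilation. If one normalizes $|\Sigma|=|S|$, the threshold is still $-n/2$, but we do not decide the case $\lambda=-n/2$ itself.
\end{remark}

The examples in Theorem \ref{examples} and Theorem \ref{optimal} are spheres with one small, nearly spherical dent. Dents have been used in \cite[Appendix A]{Glaudo}. The point here is to let their curvature stay bounded as they shrink, so that the quadratic and the cubic term in the expansion of $\cM$ are of the same order.

We now describe the idea behind Theorem \ref{quantitative}, ignoring error terms. Suppose that $H\geq\lambda$. We use $\Sigma$ as an obstacle and consider, for $0<t\leq n-\lambda$, the smallest graph $\Sigma_t$ outside of $\Sigma$ whose mean curvature is at least about $n-t$. As $t$ decreases, $\Sigma_t$ expands from $\Sigma$ towards a sphere. It moves only where its mean curvature is about $n-t$. If $T(t)$ is the rate at which it sweeps out volume, then
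\[
\frac{d}{dt}\cD(\Sigma_t)\approx t\,T\qquad\text{and}\qquad\frac d{dt}\cM(\Sigma_t)\gtrsim\frac{n-1}n\,(n-t)\,t\,T;
\]
see the proof of Lemma \ref{monotonicity}. The range $t>n$ contributes with the wrong sign. The key estimate is
\[
t^2\,T\lesssim2\,\cD(\Sigma_t);
\]
see Lemma \ref{key}. It shows that the worst case is that of constant $T$, which is the case of a spherical dent. The threshold arises because $\int_0^{\tau}(n-t)\,t\,dt$ changes sign at $\tau=3\,n/2$. To avoid free boundaries, we work with a smooth penalized problem; see Appendix \ref{appendix}.

Several ingredients come from earlier work. The expansions in Section \ref{graphs} are variants of those in \cite{Fuglede,Glaudo,CEK}. The variation of $\int H$ is estimated as in the proofs by inverse mean curvature flow \cite{GuanLi}. B.~Krummel and F.~Maggi \cite{KrummelMaggi} have used an obstacle problem to truncate the mean curvature from below, and obstacle problems and hulls are central to \cite{FM,LiLi,LuoWei}. The exponential form of the penalization is borrowed from R.~Berman \cite{Berman}.

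\section{Radial graphs}\label{graphs}
We write $g$ for the round metric on $S$, $\bar v$ for the mean value of $v\in C^\infty(S)$, and $|v|_{C^1(S)}=\sup|v|+\sup|\nabla v|$. Let $\Sigma_v=\Sigma(e^v-1)$ and let $\Omega_v$ be the region it bounds. We abbreviate $\cM(v)=\cM(\Sigma_v)$ and $\cD(v)=\cD(\Sigma_v)$, and we set
\[
W(v)=\sqrt{1+|\nabla v|^2},\qquad Q(v)=\div\big(W(v)^{-1}\,\nabla v\big),\qquad\gamma(v)=e^{(n-1)\,v}\,(W(v)-1).
\]
The following formulas are standard; cf.~\cite[\S2]{CEK}.

\begin{lemma}\label{identities}
The metric, area element, normal, second fundamental form, and mean curvature of $\Sigma_v$ are given by
\begin{gather*}
g(v)=e^{2\,v}\,(g+dv\otimes dv),\qquad d\mu(v)=e^{n\,v}\,W(v)\,d\mu,\qquad\nu(v)=W(v)^{-1}\,(x-\nabla v),\\
h(v)=e^{v}\,W(v)^{-1}\,(g+dv\otimes dv-\nabla dv),\qquad H(v)=e^{-v}\,\big(n\,W(v)^{-1}-Q(v)\big).
\end{gather*}
\end{lemma}

We also define
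\[
E(v)=\int_S|\nabla v|^2\qquad\text{and}\qquad B(v,w)=\int_S\nabla v\cdot\nabla w-n\int_S(v-\bar v)\,(w-\bar w).
\]
The first two positive eigenvalues of $-\Delta$ on $S$ are $n$ and $2\,(n+1)$. In particular,
\begin{equation}\label{poincare}
0\leq B(v,v)\leq E(v).
\end{equation}
In the next two lemmas, the terms $O(1)$ are bounded in terms of $n$ only.

\begin{lemma}\label{expansion}
If $|v|_{C^1(S)}$ is sufficiently small, then
\begin{align*}
\cD(v)&=\frac12\,B(v,v)+O(1)\,|v|_{C^1(S)}\,E(v),\\
\cM(v)&=\frac{n-1}2\,B(v,v)-\int_S\gamma(v)\,Q(v)+O(1)\,|v|_{C^1(S)}\,E(v).
\end{align*}
\end{lemma}
\begin{proof}
Subtracting $\bar v$ from $v$ multiplies $\cD(v)$ by $e^{-n\,\bar v}$ and $\cM(v)+\int_S\gamma(v)\,Q(v)$ by $e^{-(n-1)\,\bar v}$. It does not change $B(v,v)$ or $E(v)$. By \eqref{poincare}, we may therefore assume that $\bar v=0$. Let $L=\int_Sv^2\leq E(v)/n$.

By Lemma \ref{identities} and integration by parts,
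\[
\int_{\Sigma_v}H+\int_S\gamma(v)\,Q(v)=\int_Se^{(n-1)\,v}\,(n-Q(v))=\int_Se^{(n-1)\,v}\,\big(n+(n-1)\,W(v)^{-1}\,|\nabla v|^2\big).
\]
Recall that $(n+1)\,|\Omega_v|=\int_Se^{(n+1)\,v}$. By Taylor's theorem, the following hold up to errors $O(1)\,|v|_{C^1(S)}\,E(v)$:
\begin{align*}
\int_{\Sigma_v}H+\int_S\gamma(v)\,Q(v)&=n\,|S|+\tfrac12\,n\,(n-1)^2\,L+(n-1)\,E(v),\\
|\Sigma_v|&=|S|+\tfrac12\,n^2\,L+\tfrac12\,E(v),\\
n\,|S|^{\frac1n}\,|\Sigma_v|^{\frac{n-1}n}&=n\,|S|+\tfrac12\,n^2\,(n-1)\,L+\tfrac12\,(n-1)\,E(v),\\
|S|^{\frac1{n+1}}\,\big((n+1)\,|\Omega_v|\big)^{\frac n{n+1}}&=|S|+\tfrac12\,n\,(n+1)\,L.
\end{align*}
Since $B(v,v)=E(v)-n\,L$, subtraction gives both formulas.
\end{proof}

The next lemma is essentially due to B.~Fuglede \cite{Fuglede}.

\begin{lemma}\label{centering}
If $|u|_{C^1(S)}$ is sufficiently small, there is $w\in C^\infty(S)$ such that $\Sigma_w$ is a translate of $\Sigma(u)$, $|w|_{C^1(S)}=O(1)\,|u|_{C^1(S)}$, and $E(w)\leq5\,\cD(w)$.
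\end{lemma}
\begin{proof}
Let $\delta=|u|_{C^1(S)}$. The barycenter $b$ of the region bounded by $\Sigma(u)$ satisfies $|b|=O(1)\,\delta$. Hence $|y|=1+O(1)\,\delta$ and $\nu=y/|y|+O(1)\,\delta$ at every point $y$ of $\Sigma(u)-b$. The radial projection of $\Sigma(u)-b$ to $S$ is therefore a covering map and, as $S$ is simply connected, a diffeomorphism. Thus $\Sigma(u)-b=\Sigma_w$ for some $w\in C^\infty(S)$, and $|w|_{C^1(S)}=O(1)\,\delta$ by the formula for $\nu(w)$.

Since the barycenter of $\Omega_w$ is the origin, $\int_Se^{(n+2)\,(w-\bar w)}\,x=0$. It follows that
\[
\int_S(w-\bar w)\,x=O(1)\int_S(w-\bar w)^2=O(1)\,\delta\,E(w)^{1/2}.
\]
The projection $w_1$ of $w$ to the first spherical harmonics thus satisfies $E(w_1)=O(1)\,\delta^2\,E(w)$. Using that $n/(2\,n+2)<1/2$, we obtain $B(w,w)\geq\frac12\,(E(w)-E(w_1))$. We conclude by Lemma \ref{expansion}.
\end{proof}

\section{Proof of Theorem \ref{examples} and Theorem \ref{optimal}}
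Let $a>0$ and $\sigma\in(0,1)$. Choose a smooth non-increasing function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[1+\sigma,\infty)$. Let $\theta$ be the distance on $S$ from the north pole. For $s\in(0,1/2)$, we define
\[
w_s=s^2\,f(\theta/s)\qquad\text{where}\qquad f(r)=-a\int_r^\infty\xi\,\chi(\xi)\,d\xi.
\]
The function $w_s$ is axially symmetric and supported in $\{\theta\leq2\,s\}$. It is smooth because it differs from $a\,\theta^2/2$ by a constant near the pole. In the next two lemmas, $a$ and $\chi$ are fixed and $s\to0$.

\begin{lemma}\label{dent curvature}
We have $|w_s|_{C^1(S)}=O(s)$, $|w_s|_{C^2(S)}=O(1)$, and $e^{w_s}-1\to0$ in $W^{2,p}(S)$ for every $p\in[1,\infty)$. The principal curvatures of $\Sigma_{w_s}$ are at least $1-a-O(s)$.
\end{lemma}
\begin{proof}
Let $r=\theta/s$. Then $|\nabla w_s|=s\,f'(r)$. The eigenvalues of $\nabla dw_s$ are $a\,\chi(r)+a\,r\,\chi'(r)$ and, with multiplicity $n-1$, $a\,\chi(r)\,\theta\,\cot\theta$. They are bounded independently of $s$, and they do not exceed $a$. Since the support of $w_s$ shrinks to a point, the first three claims follow. The last one follows from $\nabla dw_s\leq a\,g$ and Lemma \ref{identities}.
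\end{proof}

\begin{lemma}\label{dent ratio}
For small $s$, we have $\cD(w_s)>0$. There is $\Theta\in[(1+\sigma)^{-n-2},1]$ such that
\[
\lim_{s\to0}\frac{\cM(w_s)}{\cD(w_s)}=(n-1)\,\Big(1-\frac23\,a\,\Theta\Big).
\]
\end{lemma}
\begin{proof}
Let $\omega$ be the area of the unit sphere in $\R^n$ and $I_j=\int_0^\infty\chi(r)^j\,r^{n+1}\,dr$. Substituting $\theta=s\,r$, we find that
\[
E(w_s)=\omega\,s^{n+2}\,\big(a^2\,I_2+o(1)\big)\qquad\text{and}\qquad\int_Sw_s^2=O(s^{n+4}).
\]
Moreover, $\gamma(w_s)=\frac12\,(1+o(1))\,s^2\,f'(r)^2$ and $Q(w_s)=f''(r)+(n-1)\,r^{-1}\,f'(r)+o(1)$ uniformly. Integration by parts gives
\[
\int_0^\infty(f')^2\,\Big(f''+\frac{n-1}r\,f'\Big)\,r^{n-1}\,dr=\frac{2\,(n-1)}3\int_0^\infty(f')^3\,r^{n-2}\,dr=\frac{2\,(n-1)}3\,a^3\,I_3.
\]
By Lemma \ref{expansion},
\[
\cD(w_s)=\frac\omega2\,s^{n+2}\,\big(a^2\,I_2+o(1)\big)\quad\text{and}\quad\cM(w_s)=\frac{(n-1)\,\omega}2\,s^{n+2}\,\Big(a^2\,I_2-\frac23\,a^3\,I_3+o(1)\Big).
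\]
We take $\Theta=I_3/I_2$ and note that $1\leq(n+2)\,I_3\leq(n+2)\,I_2\leq(1+\sigma)^{n+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples} and Remark \ref{bounded}]
Given $\ell\geq1$, let $a=3/2+1/\ell$ and choose $\sigma$ such that $a\,(1+\sigma)^{-n-2}>3/2$. By Lemma \ref{dent curvature} and Lemma \ref{dent ratio}, there is $s$ such that $\cM(w_s)<0$, $|e^{w_s}-1|_{W^{2,\ell}(S)}\leq1/\ell$, and the principal curvatures of $\Sigma_{w_s}$ are at least $-1/2-2/\ell$. Let
\[
u_\ell=(1+4/\ell)\,e^{w_s}-1.
\]
Then $\Sigma(u_\ell)$ is the dilation of $\Sigma_{w_s}$ by the factor $1+4/\ell$, and all three properties follow.

For Remark \ref{bounded}, we fix $a\in(3/2,1-\kappa)$ and $\sigma$ with $a\,(1+\sigma)^{-n-2}>3/2$, and we use $e^{w_s}-1$ with $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Given $\ell\geq2$, let $a=(1-1/\ell)\,(1-\lambda/n)$ and $\sigma=1/\ell$. Note that $1-a>\lambda/n$. We take $u_\ell=e^{w_s}-1$ with $s$ so small that $|u_\ell|_{W^{2,\ell}(S)}\leq1/\ell$, the principal curvatures are at least $\lambda/n$, and $\cM(w_s)/\cD(w_s)$ is within $1/\ell$ of its limit in Lemma \ref{dent ratio}. As $\ell\to\infty$, we have $a\,\Theta\to1-\lambda/n$, which gives the stated limit.
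\end{proof}

\section{Proof of Theorem \ref{threshold} and Theorem \ref{quantitative}}
Fix $\lambda<n$. In this section, $c$ denotes a positive constant that depends only on $n$ and $\lambda$ and may change from line to line.

Let $u\in C^\infty(S)$ be non-zero and small in $C^1(S)$, and let $w$ be as in Lemma \ref{centering}. We set
\[
\delta=\max\{|u|_{C^1(S)},|w|_{C^1(S)}\}\leq c\,|u|_{C^1(S)},\qquad\tau=n-\lambda+2\,|\lambda|\,\delta,\qquad N=\int_S(Q(w)-\tau)^+.
\]
We assume throughout that $\delta$ is small in terms of $n$ and $\lambda$. In particular, $\sqrt\delta<\tau\leq c$. By Lemma \ref{identities},
\[
Q(w)=n\,W(w)^{-1}-e^w\,H(w)\leq n-\lambda\,e^w+e^w\,(\lambda-H(w))^+\leq\tau+2\,(\lambda-H(w))^+,
\]
so that
\begin{equation}\label{N}
N\leq4\int_{\Sigma_w}(\lambda-H)^+.
\end{equation}

Choose $\rho\in C^\infty(S)$ with
\begin{equation}\label{rho}
(\tau-Q(w))^+<\rho\leq(\tau-Q(w))^++\delta.
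\end{equation}
Let $k\geq1$ and $t\in[\sqrt\delta,\tau]$. By Lemma \ref{existence} with $\psi=w+k^{-1}\log\rho$, there is a unique $v=v_t\in C^\infty(S)$ such that
\begin{equation}\label{equation}
Q(v)=t-m\qquad\text{where}\qquad m=\rho\,e^{k\,(w-v)}.
\end{equation}
It depends smoothly on $t$. By the same lemma, if $k$ is sufficiently large, then
\[
|v_t|_{C^1(S)}\leq2\,\delta\qquad\text{for all }t\in[\sqrt\delta,\tau].
\]
We assume this from now on. We write $o(1)$ for terms that tend to zero as $k\to\infty$, uniformly in $t\in[\sqrt\delta,\tau]$, while $u$ and $\rho$ are held fixed. The rate may depend on $u$ and $\rho$.

\begin{lemma}\label{basic}
We have $v\geq w$, $0<m\leq\rho$, $\int_Sm\,(v-w)=o(1)$, and $E(v)\leq2\,E(w)+o(1)$.
\end{lemma}
\begin{proof}
Let $z=v-w$. At a minimum point of $z$, we have $\nabla v=\nabla w$ and $\nabla dv\geq\nabla dw$, so $Q(v)\geq Q(w)$. At this point, $\rho\,e^{-k\,z}\leq t-Q(w)<\rho$ by \eqref{rho}. Thus $z\geq0$ on $S$ and $m\leq\rho$. Moreover, $0\leq m\,z=\rho\,z\,e^{-k\,z}\leq\rho/k$.

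By the convexity of $p\mapsto\sqrt{1+|p|^2}$,
\[
\int_S\big(W(w)-W(v)\big)\geq-\int_SW(v)^{-1}\,\nabla v\cdot\nabla z=\int_S(t-m)\,z\geq-o(1).
\]
Since $W(v)-1\geq\frac14\,|\nabla v|^2$ and $W(w)-1\leq\frac12\,|\nabla w|^2$, the last claim follows.
\end{proof}

Let
\[
\phi=-\partial_tv_t\qquad\text{and}\qquad T=\int_S\phi.
\]

\begin{lemma}\label{speed}
We have $\phi>0$ and
\[
\int_S(m+m^2)\,\phi=o(1),\qquad E(\phi)\leq(1+c\,\delta^2)\,T,\qquad-\int_SW(v)^{-1}\,\nabla v\cdot\nabla\phi=t\,T+o(1).
\]
\end{lemma}
\begin{proof}
Differentiating \eqref{equation} with respect to $t$ gives
\begin{equation}\label{linearized}
-\div(A\,\nabla\phi)+k\,m\,\phi=1,
\end{equation}
where $A=W(v)^{-1}\,\mathrm{Id}-W(v)^{-3}\,\nabla v\otimes\nabla v\geq W(v)^{-3}\,\mathrm{Id}$. At a minimum point of $\phi$, we have $k\,m\,\phi\geq1$, so $\phi>0$. Integrating \eqref{linearized}, we obtain $\int_Sm\,\phi=|S|/k$. Since $m\leq\rho$, this gives the first estimate. The second and the third follow by testing \eqref{linearized} and \eqref{equation}, respectively, with $\phi$.
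\end{proof}

\begin{lemma}\label{key}
We have
\[
T+E(v)\leq c\,t^{-2}\,E(w)+o(1)\qquad\text{and}\qquad t^2\,T\leq2\,\cD(v)+c\,\delta\,(T+E(v))+o(1).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{speed},
\[
t\,T\leq\sqrt{2\,T\,E(v)}+o(1)\leq\tfrac12\,t\,T+t^{-1}\,E(v)+o(1).
\]
Together with Lemma \ref{basic} and $t\leq c$, this proves the first estimate.

Since $0\leq1-W(v)^{-1}\leq c\,\delta^2$, Lemma \ref{speed} also shows that
\[
\int_S\nabla v\cdot\nabla\phi\leq-t\,T+c\,\delta^2\,(T+E(v))+o(1).
\]
Since $\phi>0$,
\[
\Big|\int_S(v-\bar v)\,(\phi-\bar\phi)\Big|=\Big|\int_S(v-\bar v)\,\phi\Big|\leq4\,\delta\,T.
\]
Hence $B(v,\phi)\leq-t\,T+c\,\delta\,(T+E(v))+o(1)$. Moreover, $B(\phi,\phi)\leq(1+c\,\delta^2)\,T$. By \eqref{poincare},
\[
0\leq B(v+t\,\phi,v+t\,\phi)\leq B(v,v)-2\,t^2\,T+t^2\,T+c\,\delta\,(T+E(v))+o(1).
\]
The second estimate now follows from Lemma \ref{expansion}.
\end{proof}

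For $t\in[\sqrt\delta,\tau]$ and any $f\in C^\infty(S)$, we define
\[
F(t,f)=\cM(f)-\frac{n-1}{n}\,\Big(n-\frac23\,t\Big)\,\cD(f).
\]
If $|f|_{C^1(S)}\leq2\,\delta$, then, by Lemma \ref{expansion},
\begin{equation}\label{F}
\Big|F(t,f)-\frac{(n-1)\,t}{3\,n}\,B(f,f)+\int_S\gamma(f)\,Q(f)\Big|\leq c\,\delta\,E(f).
\end{equation}
For such $f$, we also have
\begin{equation}\label{gamma}
0\leq\gamma(f)\leq|\nabla f|^2\qquad\text{and}\qquad\Big|\int_S\gamma(f)-\frac12\,E(f)\Big|\leq c\,\delta\,E(f).
\end{equation}

\begin{lemma}\label{monotonicity}
We have $F(\tau,v_\tau)\geq-c\,\sqrt\delta\,E(w)-o(1)$.
\end{lemma}
\begin{proof}
If a hypersurface moves with outward normal speed $\varphi$, then $|\Omega|$, $|\Sigma|$, and $\int_\Sigma H$ change at the rates $\int_\Sigma\varphi$, $\int_\Sigma H\,\varphi$, and $\int_\Sigma(H^2-|h|^2)\,\varphi$. For the family $\Sigma_{v_t}$, we have $\varphi\,d\mu(v)=-e^{(n+1)\,v}\,\phi\,d\mu$. Define $r_0,\,r_1>0$ by $(n+1)\,|\Omega_v|=|S|\,r_0^{n+1}$ and $|\Sigma_v|=|S|\,r_1^n$. Using that $\phi>0$ and $|h|^2\geq H^2/n$, we obtain
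\begin{align*}
\frac d{dt}\,\cD(v_t)&=\int_S\Big(\frac n{r_0}-H\Big)\,e^{(n+1)\,v}\,\phi,\\
\frac d{dt}\,\cM(v_t)&=\int_S\Big(|h|^2-H^2+\frac{n-1}{r_1}\,H\Big)\,e^{(n+1)\,v}\,\phi\geq\frac{n-1}n\int_SH\,\Big(\frac n{r_1}-H\Big)\,e^{(n+1)\,v}\,\phi.
\end{align*}
Note that $|r_0-1|+|r_1-1|\leq c\,\delta$. By Lemma \ref{identities} and \eqref{equation}, $|H-(n-t)|\leq c\,\delta+2\,m$. By Lemma \ref{speed}, the terms that contain $m$ contribute $o(1)$. Thus
\[
\Big|\frac d{dt}\,\cD(v_t)-t\,T\Big|\leq c\,\delta\,T+o(1)\qquad\text{and}\qquad\frac d{dt}\,\cM(v_t)\geq\frac{n-1}n\,(n-t)\,t\,T-c\,\delta\,T-o(1).
\]
Consequently,
\begin{align*}
\frac d{dt}\,F(t,v_t)&\geq\frac{n-1}n\,\Big[(n-t)\,t\,T-\Big(n-\frac23\,t\Big)\,t\,T+\frac23\,\cD(v_t)\Big]-c\,\delta\,T-o(1)\\
&=\frac{n-1}{3\,n}\,\big(2\,\cD(v_t)-t^2\,T\big)-c\,\delta\,T-o(1)\\
&\geq-c\,\delta\,t^{-2}\,E(w)-o(1),
\end{align*}
where we have used Lemma \ref{key} in the last step.

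At $t=\sqrt\delta$, we have $Q(v_t)\leq\sqrt\delta$. By \eqref{poincare}, \eqref{F}, \eqref{gamma}, and Lemma \ref{basic},
\[
F(\sqrt\delta,v_{\sqrt\delta})\geq-c\,\sqrt\delta\,E(w)-o(1).
\]
It remains to integrate from $\sqrt\delta$ to $\tau$ and to note that $\delta\int_{\sqrt\delta}^\tau t^{-2}\,dt\leq\sqrt\delta$.
\end{proof}

\begin{lemma}\label{initial}
We have $F(\tau,w)\geq F(\tau,v_\tau)-c\,\sqrt\delta\,(E(w)+N)-o(1)$.
\end{lemma}
\begin{proof}
Let $v=v_\tau$, $z=v-w$, and $Y=W(v)^{-1}\,\nabla v-W(w)^{-1}\,\nabla w$. Then
\[
0\leq z\leq3\,\delta,\qquad Y\cdot\nabla z\geq\tfrac12\,|\nabla z|^2,\qquad\text{and}\qquad\div Y=\tau-m-Q(w).
\]
We test the last equation with $z$ and with $e^{-k\,z}$. Using Lemma \ref{basic}, we obtain
\begin{align}
\frac12\,E(z)&\leq\int_S(Q(w)-\tau+m)\,z\leq3\,\delta\,N+o(1),\label{test1}\\
\frac12\int_Se^{-k\,z}\,|\nabla z|^2&\leq\frac1k\int_Se^{-k\,z}\,(\tau-m-Q(w))=o(1).\label{test2}
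\end{align}
By \eqref{poincare}, the Cauchy--Schwarz inequality, \eqref{test1}, and Lemma \ref{basic},
\begin{equation}\label{energies}
|B(v,v)-B(w,w)|+|E(v)-E(w)|\leq2\,\sqrt{E(z)\,E(v+w)}\leq c\,\sqrt\delta\,(E(w)+N)+o(1).
\end{equation}

Next, note that $|\gamma(v)-\gamma(w)|\leq c\,(z+|\nabla z|)$. By Lemma \ref{basic} and \eqref{test2}, $\int_Sm\,(z+|\nabla z|)=o(1)$. As $m\leq\rho$, it follows that
\[
\int_S\gamma(v)\,m\leq\int_S\gamma(w)\,\rho+o(1).
\]
Therefore, by \eqref{equation},
\[
\int_S\gamma(w)\,Q(w)-\int_S\gamma(v)\,Q(v)\leq\tau\int_S\big(\gamma(w)-\gamma(v)\big)+\int_S\gamma(w)\,(Q(w)-\tau+\rho)+o(1).
\]
By \eqref{gamma} and \eqref{energies}, the first term on the right is at most $c\,\sqrt\delta\,(E(w)+N)+o(1)$. By \eqref{rho}, $Q(w)-\tau+\rho\leq(Q(w)-\tau)^++\delta$, so the second term is at most $\delta^2\,N+\delta\,E(w)$. We conclude by applying \eqref{F} to $v$ and to $w$ and using \eqref{energies} once more.
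\end{proof}

\begin{proof}[Proof of Theorem \ref{quantitative}]
There is nothing to prove if $u=0$. Otherwise, we combine Lemma \ref{monotonicity} and Lemma \ref{initial} and let $k\to\infty$. This gives
\[
\cM(w)\geq\frac{n-1}{3\,n}\,\big(n+2\,\lambda-4\,|\lambda|\,\delta\big)\,\cD(w)-c\,\sqrt\delta\,(E(w)+N).
\]
Recall from Lemma \ref{centering} that $E(w)\leq5\,\cD(w)$ and that $\Sigma_w$ is a translate of $\Sigma(u)$. The theorem follows from \eqref{N} and $\delta\leq c\,|u|_{C^1(S)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Since $\max\{H,\lambda\}$ is non-decreasing in $\lambda$, we may assume that $-n/2<\lambda<n$. Let $\Sigma=\Sigma(u)$. If $|u|_{C^1(S)}$ is sufficiently small, Theorem \ref{quantitative} gives
\[
\int_\Sigma\max\{H,\lambda\}-n\,|S|^{\frac1n}\,|\Sigma|^{\frac{n-1}n}=\cM(\Sigma)+\int_\Sigma(\lambda-H)^+\geq\frac{(n-1)\,(n+2\,\lambda)}{6\,n}\,\cD(\Sigma).
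\]
The right-hand side is non-negative, and it vanishes only if $\Sigma$ is a round sphere.
\end{proof}

\appendix
\section{A penalized obstacle problem}\label{appendix}

\begin{lemma}\label{existence}
Let $\psi\in C^\infty(S)$ and $k>0$. For every $t>0$, there is a unique $v\in C^\infty(S)$ with
\begin{equation}\label{penalized}
Q(v)=t-e^{k\,(\psi-v)}.
\end{equation}
The solution depends smoothly on $t$ and satisfies
\[
\sup|v|\leq\sup|\psi|+k^{-1}\,|\log t|\qquad\text{and}\qquad\sup|\nabla v|\leq\sup|\nabla\psi|.
\]
\end{lemma}
\begin{proof}
Let $v_1$ and $v_2$ solve \eqref{penalized} with data $\psi_1$ and $\psi_2$. At a maximum point of $v_1-v_2$, we have $Q(v_1)\leq Q(v_2)$ and hence $v_1-v_2\leq\psi_1-\psi_2$. By symmetry,
\begin{equation}\label{comparison}
\sup|v_1-v_2|\leq\sup|\psi_1-\psi_2|.
\end{equation}
This gives uniqueness. It also gives the bound for $\sup|v|$, since the constant $-k^{-1}\log t$ solves \eqref{penalized} with $\psi=0$.

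Let $x\in S$, let $e\in T_xS$ be a unit vector, and let $R_\theta$ be the rotation by the angle $\theta$ in the plane spanned by $x$ and $e$. It moves each point of $S$ by a distance of at most $|\theta|$. Since $v\circ R_\theta$ solves \eqref{penalized} with $\psi\circ R_\theta$ in place of $\psi$, \eqref{comparison} shows that
\[
|v(R_\theta\,x)-v(x)|\leq|\theta|\,\sup|\nabla\psi|.
\]
Letting $\theta\to0$, we obtain the gradient bound.

For existence, we apply the method of continuity to the data $s\,\psi$, $s\in[0,1]$, starting from the constant solution at $s=0$. The linearized operator has the form $\phi\mapsto\div(A\,\nabla\phi)-k\,e^{k\,(s\,\psi-v)}\,\phi$ with $A$ positive definite. It is therefore an isomorphism from $C^{2,\alpha}(S)$ to $C^{0,\alpha}(S)$, which gives openness. By the bounds above, the equations are uniformly elliptic along their solutions and have uniformly bounded right-hand sides. The interior H\"older estimate for the gradient \cite[Theorem 13.1]{GT} and Schauder theory then bound all derivatives of the solutions independently of $s$, which gives closedness. Smooth dependence on $t$ follows from the implicit function theorem and uniqueness.
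\end{proof}

\end{document}
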